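\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\HP}{\mathbf{HP}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\title{A short classification of minimal homogeneous two-spheres\\ in the quaternionic projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}: We give a short, self-contained proof of the classification of minimal homogeneous two-spheres in $\HP^n$, due to Fei and He and to Fei, Peng and Xu. The area of an $SU(2)$-orbit is an explicit function on a weight space, and its critical points are found from one quadratic equation for a symmetric operator.

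\tableofcontents

\section{Introduction}

Minimal two-spheres of constant curvature are rigid in spheres and in complex projective spaces. In $S^n$ they were determined by Calabi \cite{Ca} and by do Carmo and Wallach \cite{DW}. In $\CP^n$ they belong to the Veronese sequences, by Bando and Ohnita \cite{BO} and Bolton, Jensen, Rigoli and Woodward \cite{BJRW}. All of them are homogeneous. For the Grassmannian $G(2,n)$ and the hyperquadric, the homogeneous ones were listed by Peng and Xu \cite{PX} and by Peng, Wang and Xu \cite{PWX}.

For the quaternionic projective space $\HP^n$, $n\geq1$, Ohnita \cite{Oh} constructed the maps (1) and (2) below. He conjectured that they are the only proper minimal two-spheres of constant curvature, where \emph{proper} means that the image lies in no totally geodesic submanifold other than $\HP^n$ itself. Further examples came from the classification of the homogeneous ones, obtained by Fei and He \cite{FH} and by Fei, Peng and Xu \cite{FPX}. The purpose of this paper is to give a simpler proof of that classification. We state it as in \cite[Theorem 1.2]{FPX}, with a smaller range for $t$. The functions $\phi_{\lambda,m}:SU(2)\to\bH^m$ are defined in Section 2.1.

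\begin{theo}\label{main}
A proper homogeneous minimal immersion $f:S^2\to\HP^n$ is congruent to one of the following maps, whose Gauss curvature is denoted by $K$.
\begin{enumerate}
\item[\rm(1)] $f_\lambda=[\phi_{\lambda,n+1}]$, where $\lambda\in\{3,5,\dots,2n+1\}$; $K=8/[(2n+2)^2-\lambda^2-1]$.
\item[\rm(2)] $f_1=[\phi_{1,n+1}]$; $K=4/[n(n+2)]$.
\item[\rm(3)] $f_{\lambda,m,t}=[\cos t\,\phi_{\lambda,m},\ i\sin t\,\phi_{\lambda,m}]$, where $2m=n+1$, $\lambda\in\{3,5,\dots,n\}$ and $0<t\leq\pi/4$; $K=8/[(n+1)^2-\lambda^2-1]$.
\item[\rm(4)] $f_{m_1,m_2}=[\sqrt{m_1/(n+1)}\,\phi_{1,m_1},\ i\sqrt{m_2/(n+1)}\,\phi_{1,m_2}]$, where $1\leq m_1\leq m_2$ and $m_1+m_2=n+1$ is even; $K=4/(m_1^2+m_2^2-1)$.
\item[\rm(5)] $f'_{m_1,m_2}=[\sqrt{m_1/(n+1)}\,\phi_{1,m_1},\ \sqrt{m_2/(n+1)}\,\phi_{1,m_2}]$, where $1\leq m_1<m_2$ and $m_1+m_2=n+1$ is odd; $K=4/(m_1^2+m_2^2-1)$.
\end{enumerate}
Conversely, each of these maps is a homogeneous minimal immersion.
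\end{theo}

The proof in \cite{FH} uses harmonic sequences and moving frames. The proof in \cite{FPX} derives a minimality criterion from quaternion-valued moving frames and solves it in components. In weight one it separates cases according to the number of inequivalent summands, and then according to which coefficients vanish or are real or imaginary. Koga and Nagatomo \cite{KN} study equivariant harmonic maps into $\HP^n$ by means of vector bundles and connections. More recently, Jie and Jiao \cite{JJ1,JJ2} have treated constant curvature without assuming homogeneity, by a much longer argument. In \cite{JJ2} the families (4) and (5) are written as one by a change of signs in the quaternionic structure.

Our proof has three steps. First, $f$ is the orbit of a line spanned by a weight vector $v$. This reduction is that of \cite[Section 3]{FPX}, which follows \cite{FJXX,PWX}, and we prove it again in full. Second, we use the principle of Hsiang \cite{Hs} and Hsiang and Lawson \cite{HL} that minimal orbits are critical points of the volume among orbits. The area is found from the length of a single tangent vector, so no frames or connections are needed. Third, we find the critical points. If the weight is not one, the area is a quadratic form and $v$ is an eigenvector. If the weight is one, the area is expressed by a single real symmetric operator $S$, and the critical point equation is
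\[
(S-p)(S+q)v=0 .
\]
The summands, coefficients, phases and curvatures in (2), (4) and (5) are all read off from this equation at once. It refines a quadratic relation for the numbers $m^2$ found in \cite[Section 4]{FPX}, and its use in place of the case analysis is the main simplification. Beyond the representation theory of $SU(2)$ we need only basic Lie theory and the first variation of area.

\section{Preliminaries}

\subsection{Quaternionic representations of $SU(2)$}

We regard the left $\bH$-module $W=\bH^{n+1}$ as a complex vector space with Hermitian product $\la\,,\ra$, linear in the first variable. Left multiplication by $j$ is an antiunitary map $J$ with $J^2=-1$, and $Sp(n+1)$ is the group of unitary maps that commute with $J$. Any antiunitary map with square $-1$ sends each vector to an orthogonal one.

We recall the irreducible representations of $SU(2)$ (see \cite[Chapter II]{BD}). They are the spaces $V_d$, $d\geq0$, of homogeneous polynomials of degree $d$ in $z=(z_0,z_1)$, with $(gP)(z)=P(zg)$. The monomials $e_k=z_0^{d-k}z_1^k/\sqrt{k!(d-k)!}$, $0\leq k\leq d$, form a unitary basis. The vector $e_k$ has weight $\lambda=d-2k$, that is, the element $\operatorname{diag}(e^{i\theta},e^{-i\theta})$ of the diagonal torus $T$ multiplies it by $e^{i\lambda\theta}$. We also write it as $u_{\lambda,d}$. The matrices
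$E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$F=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ in $\mathfrak{sl}(2,\bC)$ act by
\[
Fe_k=\sqrt{(k+1)(d-k)}\;e_{k+1},\qquad E=F^*.
\]
Hence the self-adjoint operator $Q=EF+FE$ satisfies
\begin{equation}\label{Q}
Qu_{\lambda,d}=\tfrac12\big[(d+1)^2-\lambda^2-1\big]\,u_{\lambda,d}.
\end{equation}

The antiunitary map $J_d$ given by $J_de_k=(-1)^k\,i\,e_{d-k}$ commutes with $SU(2)$, and $J_d^2=(-1)^d$. So $J_{2m-1}$ makes $V_{2m-1}$ into $\bH^m$, with the vectors of positive weight as an $\bH$-basis. We put
\[
\phi_{\lambda,m}(g)=g\,u_{\lambda,2m-1}\in\bH^m,\qquad \lambda=1,3,\dots,2m-1 .
\]
The basis and the quaternionic structure are those of \cite{FPX}. There $z_0,z_1$ are interchanged and the group acts on the right, which only reparametrizes the maps in Theorem \ref{main}.

Now let $\rho:SU(2)\to Sp(n+1)$ be any homomorphism, and write $W=\bigoplus_dV_d\otimes M_d$, where $SU(2)$ acts trivially on the Hermitian spaces $M_d$. Each $V_d$ is isomorphic to its conjugate by $J_d$. By Schur's lemma, $J$ therefore preserves each summand and acts there as $J_d\otimes\kappa_d$, with $\kappa_d$ antiunitary. Since $J^2=-1$,
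\begin{equation}\label{kappa}
\kappa_d^2=(-1)^{d+1}.
\end{equation}
For $d=2m-1$ the map $\kappa_d$ is thus a complex conjugation. We write $\bar c=\kappa_dc$, and call $c\in M_d$ \emph{real} if $\bar c=c$. For a real unit vector $x$, the subspace $V_d\otimes x$ is a copy of the quaternionic representation $\bH^m$ above.

Let $W_\lambda=\bigoplus_d u_{\lambda,d}\otimes M_d$ be the space of vectors of weight $\lambda$. Different weight spaces are orthogonal, $E$ and $F$ shift weights by $+2$ and $-2$, and $JW_\lambda=W_{-\lambda}$. In particular we have an antilinear operator
\[
S=iJF:W_1\longrightarrow W_1 .
\]

\begin{lem}\label{S}
The operator $S$ is symmetric for the real inner product $\re\la\,,\ra$, and $Q=2S^2-1$ on $W_1$. The eigenvalues of $S$ are nonzero integers. For $m\geq1$, the vectors with eigenvalue $m$ and $-m$ are, respectively,
\[
i^{m+1}u_{1,2m-1}\otimes x\quad\text{and}\quad i^{m}u_{1,2m-1}\otimes x,\qquad x\in M_{2m-1}\text{ real}.
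\]
\end{lem}

\begin{proof}
In $V_{2m-1}$ we have $u_{1,2m-1}=e_{m-1}$, $Fe_{m-1}=me_m$ and $J_{2m-1}e_m=(-1)^mi\,e_{m-1}$. Hence
\[
S(u_{1,2m-1}\otimes c)=(-1)^{m+1}m\;u_{1,2m-1}\otimes\bar c .
\]
All the assertions follow from this formula and \eqref{Q}.
\end{proof}

\subsection{Surfaces in $\HP^n$}

The points of $\HP^n$ are the quaternionic lines $[v]=\bC v\oplus\bC Jv$, $|v|=1$. A tangent vector at $[v]$ is represented by a pair $(v,\xi)$ with $\xi\perp[v]$, and has length $|\xi|$. Multiplying both $v$ and $\xi$ by a unit quaternion gives the same tangent vector. The isometry group of $\HP^n$ is compact, with Lie algebra $\mathfrak{sp}(n+1)$.

An immersion $f:S^2\to\HP^n$ is \emph{homogeneous} if for all $x,y\in S^2$ there are an isometry $\sigma$ of the induced metric and an isometry $\tau$ of $\HP^n$ with $\sigma(x)=y$ and $f\circ\sigma=\tau\circ f$. It is \emph{linearly full} if the lines $f(x)$ span $W$. A proper immersion is linearly full, since quaternionic projective subspaces are totally geodesic. Two immersions are \emph{congruent} if they differ by an element of $Sp(n+1)$ and a reparametrization of $S^2$.

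We give $S^2=SU(2)/T$ the invariant metric $ds_0^2$ of curvature $4$ and area $\pi$, and put $o=T$. The great circle $s\mapsto\exp(s(E-F))\,o$ has period $\pi$, so it has unit speed.

\section{Homogeneous two-spheres in $\HP^n$}

A homomorphism $\rho:SU(2)\to Sp(n+1)$ and a unit vector $v\in W_\lambda$, $\lambda\geq0$, define an equivariant map
\[
f_v:SU(2)/T\longrightarrow\HP^n,\qquad gT\longmapsto[\rho(g)v].
\]
It does not change when $v$ is multiplied by a unit complex number.

\begin{prop}\label{orbit}
Up to reparametrization, every homogeneous immersion $f:S^2\to\HP^n$ is of the form $f_v$.
\end{prop}

\begin{proof}
The induced metric has constant curvature, so it is round and its isometry group is $O(3)$. The pairs $(\sigma,\tau)$ of isometries with $f\circ\sigma=\tau\circ f$ form a compact Lie group, with Lie algebra $\mathfrak g\subset\mathfrak{so}(3)\oplus\mathfrak{sp}(n+1)$. This group is transitive on $S^2$, and $\mathfrak{so}(3)$ has no two-dimensional subalgebra, so the projection $\mathfrak g\to\mathfrak{so}(3)$ is onto. For an invariant inner product on $\mathfrak g$, the orthogonal complement of the kernel is an ideal, which projects isomorphically onto $\mathfrak{so}(3)\cong\mathfrak{su}(2)$.

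Since $SU(2)$ is simply connected, this ideal integrates to an action of $SU(2)$ on $S^2$ by rotations and a homomorphism $\rho:SU(2)\to Sp(n+1)$ with $f(gx)=\rho(g)f(x)$. Identify $S^2$ with $SU(2)/T$ by this action. The complex plane $f(o)$ is $T$-invariant, so it contains a unit weight vector $v$. Replacing $v$ by $Jv$ if necessary, we make its weight nonnegative.
\end{proof}

\begin{prop}\label{metric}
The metric induced by $f_v$ is $a(v)\,ds_0^2$, where
\begin{equation}\label{a}
a(v)=\begin{cases}\la Qv,v\ra,&\lambda\neq1,\\[2pt] 2|Sv|^2-|\la Sv,v\ra|^2-1,&\lambda=1.\end{cases}
\end{equation}
Thus $f_v$ is an immersion exactly when $a(v)>0$, and then its area is $\pi a(v)$ and $K=4/a(v)$.
\end{prop}

\begin{proof}
The induced metric is $SU(2)$-invariant, so it is a constant multiple of $ds_0^2$. The constant is the squared length of the component of $(E-F)v$ orthogonal to $[v]$. The vectors $Ev$, $Fv$, $v$, $Jv$ have weights $\lambda+2$, $\lambda-2$, $\lambda$, $-\lambda$. Hence the constant equals
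\[
|Ev|^2+|Fv|^2-|\la Fv,Jv\ra|^2=\la Qv,v\ra-|\la Fv,Jv\ra|^2 .
\]
The last term vanishes unless $\lambda=1$. If $\lambda=1$, then $|\la Fv,Jv\ra|=|\la JFv,v\ra|=|\la Sv,v\ra|$, and $\la Qv,v\ra=2|Sv|^2-1$ by Lemma \ref{S}.
\end{proof}

\section{Minimal homogeneous two-spheres in $\HP^n$}

The following criterion is the principle of \cite{Hs,HL} in our situation.

\begin{prop}\label{critical}
An immersion $f_v$ is minimal if and only if $v$ is a critical point of $a$ on the unit sphere of $W_\lambda$.
\end{prop}

\begin{proof}
A curve $v(s)$ through $v$ in this sphere gives a variation of $f_v$ with area $\pi a(v(s))$. So $v$ is critical if $f_v$ is minimal.

Conversely, the mean curvature field $h$ of $f_v$ is equivariant, so $h(o)$ is fixed by $T$. If $(v,\xi)$ represents $h(o)$, this says that $\xi\in W_\lambda$. For $v(s)=(v+s\xi)/|v+s\xi|$ the variation field is equivariant and agrees with $h$ at $o$, so it is $h$. The derivative of the area at $s=0$ is therefore $-2\int|h|^2$, and $h=0$ if $v$ is critical.
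\end{proof}

Let $f_v$ be a linearly full minimal immersion. We determine $v$ for the two forms of $a$ in \eqref{a}.

\medskip
\noindent\textbf{Case I.} Suppose that $\lambda\neq1$. The critical points of $\la Qv,v\ra$ are the eigenvectors of $Q$. For fixed $\lambda$ the eigenvalues \eqref{Q} are distinct for distinct $d$. Hence
\[
v=u_{\lambda,d}\otimes c,\qquad K=\frac{8}{(d+1)^2-\lambda^2-1}
\]
for some $d$ and some unit vector $c\in M_d$.

If $d$ is even, then $c\perp\kappa_dc$ by \eqref{kappa}. So $U=V_d\otimes c$ is orthogonal to $JU$, and a unitary basis of $U$ is also orthonormal over $\bH$. The image of $f_v$ lies in $\{[w]:w\in U,\ |w|=1\}$, which is a standard totally geodesic $\CP^d$. By fullness $d=n$, and $f_v$ is the Veronese sphere $gT\mapsto[g\,u_{\lambda,n}]$ in $\CP^n$. It is not proper.

If $d=2m-1$, then $\lambda\in\{3,5,\dots,2m-1\}$. Write $c=c'+ic''$ with $c',c''$ real, and choose the phase of $v$ so that
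\[
\la c,\bar c\ra=|c'|^2-|c''|^2+2i\la c',c''\ra
\]
is real and nonnegative. Then $c=\cos t\;x+i\sin t\;y$ with $0\leq t\leq\pi/4$ and $x,y$ real and orthonormal, the second term being absent if $t=0$. By fullness, $W=V_d\otimes x$ if $t=0$, and $W=(V_d\otimes x)\oplus(V_d\otimes y)$ if $t>0$. These are the maps (1) and (3).

\medskip
\noindent\textbf{Case II.} Suppose that $\lambda=1$. Since $S$ is antilinear, we can choose the phase of $v$ so that $\ell=\la Sv,v\ra$ is real and nonnegative. Since $S$ is symmetric, the derivative of \eqref{a} at $v$ in the direction $w$ is $4\re\la S^2v-\ell Sv,w\ra$. Thus $v$ is critical if and only if
\begin{equation}\label{EL}
S^2v-\ell Sv=\mu v\quad\text{for some real }\mu .
\end{equation}
Pairing with $v$ gives $\mu=|Sv|^2-\ell^2\geq0$. So there are real numbers $p\geq q\geq0$ with $p-q=\ell$ and $pq=\mu$, and $p>0$ because $Sv\neq0$. Now \eqref{EL} reads
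\[
(S-p)(S+q)v=0 .
\]
Hence $v=v_++v_-$, where $Sv_+=pv_+$, $Sv_-=-qv_-$ and $\re\la v_+,v_-\ra=0$. From
\[
|v_+|^2+|v_-|^2=1,\qquad p|v_+|^2-q|v_-|^2=\ell=p-q
\]
we get $|v_+|^2=p/(p+q)$ and $|v_-|^2=q/(p+q)$. By Lemma \ref{S}, $p$ and $q$ are integers and
\begin{equation}\label{v}
v=\sqrt{\frac{p}{p+q}}\;i^{p+1}u_{1,2p-1}\otimes x+\sqrt{\frac{q}{p+q}}\;i^{q}u_{1,2q-1}\otimes y
\end{equation}
with real unit vectors $x,y$, the second term being absent if $q=0$. Moreover,
\[
a(v)=2(\mu+\ell^2)-\ell^2-1=p^2+q^2-1 .
\]

The subspaces $V_{2p-1}\otimes x$ and $V_{2q-1}\otimes y$ are orthogonal. This is clear if $p\neq q$, and if $p=q$ it follows from $0=\la Sv,v\ra=ip\la x,y\ra$. By fullness their sum is $W$, so $p+q=n+1$. If $q=0$, we have the map (2). If $q>0$, the ratio $i^{p+1-q}$ of the two phases in \eqref{v} is $\pm i$ for $p+q$ even and $\pm1$ for $p+q$ odd. Absorbing the sign into $x$, we obtain (4) and (5) with $(m_1,m_2)=(q,p)$. In all three families $K=4/(p^2+q^2-1)$.

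\medskip
We collect these results in a statement that contains Theorem \ref{main}.

\begin{theo}\label{full}
A linearly full homogeneous minimal immersion $S^2\to\HP^n$ is congruent to one of the maps \emph{(1)--(5)}, or else $n$ is even and it is a Veronese sphere in a totally geodesic $\CP^n$. Conversely, all these maps are homogeneous minimal immersions.
\end{theo}

\begin{proof}
The first assertion follows from Propositions \ref{orbit} and \ref{critical} and Cases I and II. For the converse, each map is of the form $f_v$. For (1), (3) and the Veronese spheres, $\lambda\neq1$ and $v$ is an eigenvector of $Q$ with positive eigenvalue. For (2), (4) and (5), we may take $v$ to be \eqref{v}, with orthogonal summands. Then $\la Sv,v\ra=p-q$, so \eqref{EL} holds with $\mu=pq$, and $a(v)=p^2+q^2-1>0$. In each case Propositions \ref{metric} and \ref{critical} show that $f_v$ is a minimal immersion.
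\end{proof}

A proper immersion is linearly full and does not lie in $\CP^n$, so the proof of Theorem \ref{main} is complete.

\medskip
\noindent\textbf{\emph{Remark}.} The Veronese spheres, which also appear in \cite{FH}, have to be added when ``proper'' is weakened to ``linearly full''. For example, the conic in $\CP^2\subset\HP^2$ has $K=2$, a value that does not occur in (1)--(5) for $n=2$. On the other hand, not every map in the list is proper. In (3) with $t=\pi/4$ and in (4) with $m_1=m_2$ we have $v=u_{\lambda,d}\otimes c$ with $c\perp\bar c$, so the image lies in $\CP^n$ as in Case I.

\medskip
It remains to discuss congruences within the list. In \cite{FPX} the parameter $t$ runs over $(0,\pi/2)$, and Proposition 4.5 of the arXiv version asserts that different values give noncongruent maps. This needs the following correction.

\begin{prop}
The maps $f_{\lambda,m,t}$ and $f_{\lambda,m,\pi/2-t}$ are congruent. With $t$ restricted to $(0,\pi/4]$, no two of the proper maps in \emph{(1)--(5)} are congruent.
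\end{prop}

\begin{proof}
Multiplying $(\cos t,i\sin t)$ by $-i$, interchanging the entries and changing one sign gives $(\sin t,i\cos t)$. This proves the first assertion.

Let $f_v$ and $f_{v'}$ be congruent proper maps in the list, with representations $\rho,\rho'$ and weights $\lambda,\lambda'$. The reparametrization lies in $O(3)$, and a rotation can be absorbed by equivariance. So $f_{v'}(\pm x)=\tau f_v(x)$ for some $\tau\in Sp(n+1)$ and a fixed sign, where $-x$ is the antipode of $x$. Then $\rho(g)^{-1}\tau^{-1}\rho'(g)\tau$ fixes the image of $f_v$ pointwise. The components of the fixed set of an isometry are totally geodesic, so by properness this element is $\pm1$, and by continuity in $g$ it is $1$. Thus $\tau$ intertwines $\rho$ and $\rho'$. The weights of $T$ on $f_{v'}(o)$ and on $f_{v'}(-o)$ are $\pm\lambda'$, so $\lambda=\lambda'$.

The representation and the weight determine the member of the list, apart from $t$. To recover $t$ in (3), write $v=u_{\lambda,d}\otimes c$ and let $g_0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $g_0o=-o$. Then $\rho(g_0)v=\pm u_{-\lambda,d}\otimes c$ is orthogonal to $v$, and
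\[
|\la\rho(g_0)v,Jv\ra|=|\la c,\bar c\ra|=\cos2t .
\]
Hence $2t$ is the distance between the images of any two antipodal points, which is invariant under congruence.
\end{proof}

\end{document}
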